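\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the eigenvalue formula for composition limits of Boolean function complexity measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $m$ be sensitivity, certificate complexity or fractional certificate complexity, and let $f^{(k)}$ be the $k$-fold composition of a boolean function $f$ with itself. Gilmer, Saks and Srinivasan proved that $m(f^{(k)})^{1/k}$ converges to a max-min of spectral radii of $2\times 2$ matrices determined by $f$, and that the same holds for every measure that comes from a ``well-behaved assemblage''. We give a short proof of this theorem in its full generality. The pair $(m_0(f^{(k)}),m_1(f^{(k)}))$ is obtained by iterating one monotone map of the positive quadrant. The connectedness of a path then supplies a vector that bounds the iterates and the spectral radii at the same time. We also give brief derivations of two companion results: block sensitivity has the same composition limit as fractional certificate complexity, and certificate complexity can be quadratically larger than both of these measures.
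\end{abstract}

\section{Introduction}

\subsection{Iterated composition and its growth rate}

Many separations between complexity measures of boolean functions are found by composing a small function with itself. Here $f\circ g$ is the function that applies $f$ to the outputs of copies of $g$ on disjoint sets of variables, $f^{(1)}=f$, and $f^{(k+1)}=f\circ f^{(k)}$. The exponent of the resulting separation is governed by the \emph{composition limit}
\[
m^{\lim}(f)=\liminf_{k\to\infty} m(f^{(k)})^{1/k}
\]
of each measure $m$ involved.

For decision tree complexity and degree, $m^{\lim}(f)$ is just $m(f)$. This fails for sensitivity $s$, certificate complexity $C$ and fractional certificate complexity $C^*$, because a $0$ and a $1$ can have very different costs. For instance, the $n$-bit NAND function has $C=n$ and $C^{\lim}=\sqrt n$. The main theorem of Gilmer, Saks and Srinivasan \cite{GSS} determines the limit for a class of measures that includes these three:
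\[
m^{\lim}(f)=\max_{\vec\alpha}\ \min_{M\in\mc M_{\vec\alpha}(f)}\rho(M).
\]
In this formula $\vec\alpha$ consists of a $0$-input and a $1$-input of $f$, the $2\times2$ matrix $M$ records how much weight a pair of witnesses for these inputs puts on zeros and on ones, and $\rho$ is the spectral radius.

The proof in \cite{GSS} constructs the hardest inputs and the best witnesses for $f^{(k)}$. It defines compositions of pairs of inputs and of pairs of witnesses on a tree, and shows that optimal pairs decompose level by level. This expresses $m(f^{(k)})$ through products $M_1\cdots M_k$ whose factors may all be different. Two further lemmas, which rest on Perron--Frobenius theory, bound the spectral radii of such products from below and from above.

\subsection{What is proved here}

Our proof follows only two numbers, the complexity of the hardest $0$-input and that of the hardest $1$-input. Each new level of composition applies the same map $\Phi$ to this pair. For every $\mu>0$ there is a vector $z$ with $\Phi(z)\ge\mu z$, or a positive one with $\Phi(z)\le\mu z$, and this vector places both sides of the formula on the same side of $\mu$. No trees, composed selectors or products of different matrices appear. The only fact we use about the spectral radius is Gelfand's formula.

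The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} gives the definitions needed to state the theorem.
\item Section \ref{sec:main} contains the whole proof (Theorem \ref{thm:main}), including the verification that it applies to $s$, $C$ and $C^*$. We also recover the bounds of \cite{GSS} for finite $k$, with slightly better constants.
\item Sections \ref{sec:bs} and \ref{sec:example} are complements. They use $\Phi$ to derive two other results of \cite{GSS}: the identity $bs^{\lim}=(C^*)^{\lim}$ for block sensitivity $bs$, which is due independently to Tal \cite{Tal}, and the quadratic separation of $C$ from $C^*$ and $bs$.
\end{itemize}

The ingredients have a history. Separate recurrences for $0$-inputs and $1$-inputs go back at least to Saks and Wigderson \cite{SW}. Costs on variables were used in the composition theorem of H{\o}yer, Lee and \v{S}palek \cite{HLS}, and for certificates by Ben-David, Hatami and Tal \cite{BHT}. Bounding the growth of a monotone homogeneous map by test vectors is the Collatz--Wielandt method; see Nussbaum \cite{Nus} and Gaubert and Gunawardena \cite{GG}. Lemma \ref{lem:alternative} is the planar case of a known application of the Knaster--Kuratowski--Mazurkiewicz lemma; see R\"uffer and Wirth \cite{RW}.

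The closest work on the matrix side concerns entropy games. Asarin et al.\ \cite{ACD} express the value of such a game, in any dimension, as a min-max of spectral radii of matrices whose rows are chosen independently. They use Perron eigenvectors, a perturbation to positive matrices, and results on the joint spectral radius. Akian et al.\ \cite{AGGG} study these games through an operator of the same kind as $\Phi$ and obtain Collatz--Wielandt certificates. Our contribution is to bring the theorem of \cite{GSS} into this form and to prove it there in a few lines, without using any of these results. Recently Al-Dhalaan and Ben-David \cite{AB} proved that composition limits converge for a wide class of measures; their convergence argument does not identify the limit.

\section{Preliminaries}\label{sec:prelim}

The notions in this section are those of \cite{GSS}. All boolean functions are total and non-constant.\footnote{For constant $f$ the right side of the formula is a maximum over the empty set. If this is read as $0$, the formula holds trivially for $s$, $C$ and $C^*$.} Compositions of non-constant functions are again non-constant. Throughout, $f$ has $n$ variables.

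Vectors $z=(z_0,z_1)\in\real^2_{\ge0}$ are compared coordinatewise, and $z>0$ means that both coordinates are positive. We write $\one=(1,1)$ and $\|z\|=\max\{z_0,z_1\}$. For a nonnegative $2\times 2$ matrix $M$, the number $\|M^k\one\|$ is the maximum-row-sum norm of $M^k$, so Gelfand's formula (see \cite[Section 5.6]{HJ}) reads
\begin{equation}\label{eq:gelfand}
\rho(M)=\lim_{k\to\infty}\|M^k\one\|^{1/k}.
\end{equation}

\subsection{Assemblages and their measures}

A \emph{weight function} $w$ gives each variable index a nonnegative weight. We write $w(B)$ for the weight of a set $B$ and $|w|$ for the total weight. An \emph{assemblage} $\mc A$ specifies a nonempty compact set $\mc A_x(f)$ of weight functions for each function $f$ and input $x$. Its measure $m$ is defined by
\[
m_x(f)=\min_{w\in\mc A_x(f)}|w|,\qquad
m_b(f)=\max_{x\in f^{-1}(b)}m_x(f)\quad(b\in\{0,1\}),
\]
together with $\vec m(f)=(m_0(f),m_1(f))$ and $m(f)=\|\vec m(f)\|$.

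A set $B$ of indices is a \emph{block} of $f$ at $x$ if flipping the bits of $x$ in $B$ changes the value of $f$. An index $i$ is \emph{sensitive} if $\{i\}$ is a block. The three main examples are these.
\begin{itemize}
\item $\mc W^*_x(f)$ consists of the \emph{fractional witnesses}, the $[0,1]$-valued $w$ with $w(B)\ge1$ for every block $B$. Its measure is $C^*$.
\item $\mc W_x(f)$ consists of the $\{0,1\}$-valued fractional witnesses. Its measure is $C$.
\item $\Psi_x(f)$ has one member, the indicator of the set of sensitive indices. Its measure is $s$.
\end{itemize}

\subsection{Behaviour under composition}\label{sec:wb}

Write an input to $f\circ g$ as $X=(X_1,\dots,X_n)$, and let $x$ be the input to $f$ given by $x_i=g(X_i)$. A \emph{product} at $X$ is a weight function of the form
\[
W(i,j)=w(i)\,w_i(j),\qquad\text{where } w\in\mc A_x(f)\text{ and } w_i\in\mc A_{X_i}(g)\text{ for each } i.
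\]
We call $\mc A$ \emph{well behaved} if, for all $f$, $g$ and $X$,
\begin{itemize}
\item[(W1)] every product at $X$ lies in $\mc A_X(f\circ g)$, and
\item[(W2)] every member of $\mc A_X(f\circ g)$ has total weight at least that of some product at $X$.
\end{itemize}
In \cite{GSS} these conditions are imposed on trees of functions of every depth. We assume only the case above, so every assemblage that is well behaved in their sense is covered.

\subsection{The characteristic value}

A \emph{selector} for $f$ is a pair $\vec\alpha=(\alpha^0,\alpha^1)$ of inputs with $f(\alpha^b)=b$. A choice of $w^0\in\mc A_{\alpha^0}(f)$ and $w^1\in\mc A_{\alpha^1}(f)$ gives a \emph{profile matrix} $M$, whose $(b,c)$ entry is the $w^b$-weight of $\{i:\alpha^b_i=c\}$. Equivalently,
\begin{equation}\label{eq:profile}
(Mz)_b=\sum_i w^b(i)\,z_{\alpha^b_i}.
\end{equation}
Let $\mc M_{\vec\alpha}(f)$ be the compact set of all these matrices. The \emph{characteristic value} of $f$ is
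\[
\hat m(f)=\max_{\vec\alpha}\ \min_{M\in\mc M_{\vec\alpha}(f)}\rho(M).
\]

\section{The composition limit of a well-behaved measure}\label{sec:main}

We first state three lemmas and deduce the theorem. The lemmas are proved in Section \ref{sec:proofs}.

\subsection{Reduction to a map of the quadrant}

\begin{lemma}\label{lem:wb}
The assemblages $\Psi$, $\mc W$ and $\mc W^*$ are well behaved.
\end{lemma}

Fix a well-behaved assemblage $\mc A$ with measure $m$, and a function $f$. Suppose that a unit of weight costs $z_0$ on a variable that equals $0$, and $z_1$ on a variable that equals $1$. The cost of the hardest $b$-input is then
\begin{equation}\label{eq:phi}
\Phi_b(z)=\max_{x\in f^{-1}(b)}\ \min_{w\in\mc A_x(f)}\ \sum_i w(i)\,z_{x_i}.
\end{equation}
We call $\Phi=(\Phi_0,\Phi_1):\real^2_{\ge0}\to\real^2_{\ge0}$ the \emph{cost map} of $f$. It is monotone, and it is homogeneous: $\Phi(tz)=t\Phi(z)$ for $t\ge0$. It is also continuous, since $\|\vec\delta\|\le\varepsilon$ for a change $\vec\delta$ in the costs moves each sum in \eqref{eq:phi} by at most $\varepsilon|w|$, and $|w|$ is bounded. (Here $\|\vec\delta\|$ is the largest absolute value of a coordinate.)

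\begin{lemma}\label{lem:recurrence}
For every $g$ we have $\vec m(f\circ g)=\Phi(\vec m(g))$. Consequently $\vec m(f^{(k)})=\Phi^k(\one)$ for all $k\ge1$.
\end{lemma}

\begin{lemma}\label{lem:alternative}
For every $\mu>0$ there is a vector $z\ge0$ with $\|z\|=1$ that satisfies one of the following:
\[
\text{\rm (L)}\quad \Phi(z)\ge\mu z,
\qquad\qquad
\text{\rm (U)}\quad z>0\ \text{ and }\ \Phi(z)\le\mu z.
\]
\end{lemma}

\begin{theorem}[Gilmer, Saks and Srinivasan]\label{thm:main}
If $m$ is the measure of a well-behaved assemblage, then for every $f$,
\[
\lim_{k\to\infty}m(f^{(k)})^{1/k}=\hat m(f).
\]
In particular, this holds for $m=s$, $m=C$ and $m=C^*$.
\end{theorem}

\begin{proof}
Let $\mu>0$, and take $z$ from Lemma \ref{lem:alternative}. By Lemma \ref{lem:recurrence}, $m(f^{(k)})=\|\Phi^k(\one)\|$.

Suppose (L) holds. Since $\one\ge z$, monotonicity and homogeneity give $\Phi^k(\one)\ge\Phi^k(z)\ge\mu^kz$. Let $\alpha^b$ be an input attaining the maximum in $\Phi_b(z)$. By \eqref{eq:profile}, every $M\in\mc M_{\vec\alpha}(f)$ satisfies $Mz\ge\Phi(z)\ge\mu z$. In the same way, then, $M^k\one\ge\mu^kz$, and $\rho(M)\ge\mu$ by \eqref{eq:gelfand}. Thus
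\begin{equation}\label{eq:L}
m(f^{(k)})\ge\mu^k\ \text{ for all }k,\qquad\text{and}\qquad \hat m(f)\ge\mu.
\end{equation}

Suppose (U) holds. Choose $c$ with $\one\le cz$, so that $\Phi^k(\one)\le c\mu^kz$. Given any selector $\vec\alpha$, let $w^b$ attain the minimum in \eqref{eq:phi} for $x=\alpha^b$. The resulting profile matrix satisfies $Mz\le\Phi(z)\le\mu z$. In the same way, then, $M^k\one\le c\mu^kz$, and $\rho(M)\le\mu$ by \eqref{eq:gelfand}. Thus
\begin{equation}\label{eq:U}
m(f^{(k)})\le c\mu^k\ \text{ for all }k,\qquad\text{and}\qquad \hat m(f)\le\mu.
\end{equation}

If $0<\mu<\hat m(f)$ then \eqref{eq:U} is impossible, so $m(f^{(k)})\ge\mu^k$. If $\mu>\hat m(f)$ then \eqref{eq:L} is impossible, so $m(f^{(k)})=O(\mu^k)$. Letting $\mu$ approach $\hat m(f)$ from each side proves the formula. The last sentence of the theorem follows from Lemma \ref{lem:wb}.
\end{proof}

\noindent{\bf Example.} For $C$ and for $C^*$, the cost map of $\mathrm{OR}_n$ is $\Phi(z)=(nz_0,z_1)$. Indeed, at the all-zero input every index needs weight $1$. At any other input the ones form a block, and weight $1$ on any one of them is enough. For $n\ge2$ this map has no positive eigenvector, which is why Lemma \ref{lem:alternative} asks only for inequalities.

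\subsection{Proofs of the lemmas}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:wb}]
Use the notation of Section \ref{sec:wb}. For a set $B$ of indices of $f\circ g$, put $B_i=\{j:(i,j)\in B\}$, and let $D(B)$ be the set of $i$ for which $B_i$ is a block of $g$ at $X_i$. Flipping $B$ in $X$ flips exactly $D(B)$ in $x$, so
\begin{equation}\label{eq:blocks}
B\text{ is a block of }f\circ g\text{ at }X\iff D(B)\text{ is a block of }f\text{ at }x.
\end{equation}
In particular, $(i,j)$ is sensitive exactly when $i$ is sensitive for $f$ at $x$ and $j$ is sensitive for $g$ at $X_i$. This gives both conditions for $\Psi$.

Now consider $\mc W^*$. A product $W$ is $[0,1]$-valued, and each block $B$ satisfies
\[
W(B)\ge\sum_{i\in D(B)}w(i)\,w_i(B_i)\ge w(D(B))\ge1.
\]
This is (W1). For (W2), let $W$ be any fractional witness at $X$. Put $W_i=W(i,\cdot)$, and let $E_i$ be a block of $g$ at $X_i$ of least $W_i$-weight. Define
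\[
w(i)=\min\{1,\,W_i(E_i)\},\qquad w_i(j)=\min\{1,\,W_i(j)/w(i)\},
\]
with $w_i\equiv1$ when $w(i)=0$. Then $w(i)w_i(j)\le W(i,j)$, so it remains to see that $w_i$ and $w$ are fractional witnesses. Note that a sum of nonnegative terms that is at least $1$ remains so when each term is truncated at $1$. Every block of $g$ at $X_i$ has $W_i$-weight at least $w(i)$, which gives the claim for $w_i$. If $D$ is a block of $f$ at $x$, then $\bigcup_{i\in D}\{i\}\times E_i$ is a block at $X$ by \eqref{eq:blocks}. Hence $\sum_{i\in D}W_i(E_i)\ge1$, which gives the claim for $w$.

Both constructions take $\{0,1\}$-valued functions to $\{0,1\}$-valued functions, so the same proof applies to $\mc W$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:recurrence}]
A product has total weight $\sum_iw(i)|w_i|$, so (W1) and (W2) give
\[
m_X(f\circ g)=\min_{w\in\mc A_x(f)}\sum_iw(i)\,m_{X_i}(g).
\]
For fixed $x$, the right side is largest when each $X_i$ is a hardest input in $g^{-1}(x_i)$, that is, when $m_{X_i}(g)=m_{x_i}(g)$. Maximizing over $x\in f^{-1}(b)$ gives $m_b(f\circ g)=\Phi_b(\vec m(g))$. The second statement follows by induction, since $\vec m(f)=\Phi(\one)$ by definition.
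\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:alternative}]
The set $P=\{z\ge0:\|z\|=1\}$ is a path from $(1,0)$ to $(0,1)$. For $b\in\{0,1\}$, the set $S_b=\{z\in P:\Phi_b(z)\ge\mu z_b\}$ is closed, and it contains the endpoint with $z_b=0$. A point of $S_0\cap S_1$ satisfies (L). If there is no such point then, as $P$ is connected, some $z\in P$ lies in neither set. For this $z$ we have $\mu z_b>\Phi_b(z)\ge0$ for both $b$, which gives (U).
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Bounds at finite depth}

Write $\lambda=\hat m(f)$. The proof in \cite{GSS} passes through the bounds $\lambda^k/2\le m(f^{(k)})\le2nk\lambda^{k-1}$. We did not need them, but they follow from the same vectors.

\begin{proposition}\label{prop:finite}
For all $k\ge1$ we have $m(f^{(k)})\ge\lambda^k$. If the weight functions of $\mc A$ are $[0,1]$-valued, as they are for $s$, $C$ and $C^*$, then also $m(f^{(k)})\le\lambda^k+nk\lambda^{k-1}$.
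\end{proposition}

\begin{proof}
The lower bound is trivial if $\lambda=0$, and otherwise follows by letting $\mu$ increase to $\lambda$ in \eqref{eq:L}.

For the upper bound, let $\mu>\lambda$ and take $z$ as in (U). Each $x\in f^{-1}(b)$ has some $w\in\mc A_x(f)$ with $\sum_iw(i)z_{x_i}\le\mu z_b$. If $z_b=1$ then $|w|\le n=nz_b$. Otherwise $z_b$ is the smaller coordinate, so $z_b|w|\le\mu z_b$ and $|w|\le\mu$. In both cases $|w|\le\mu+nz_b$. Using these $w$ in \eqref{eq:phi} gives
\[
\Phi(p\one+qz)\le p(\mu\one+nz)+q\mu z\qquad\text{for }p,q\ge0.
\]
By induction, $\Phi^k(\one)\le\mu^k\one+nk\mu^{k-1}z$. Now let $\mu$ decrease to $\lambda$.
\end{proof}

\section{The composition limit of block sensitivity}\label{sec:bs}

Let $bs_x(f)$ be the largest number of pairwise disjoint blocks of $f$ at $x$, and define $bs_b(f)$, $\vec{bs}(f)$ and $bs(f)$ as for the other measures. The definitions give $1\le bs(F)\le C^*(F)\le C(F)$ for every non-constant $F$. We use two results of Nisan \cite{Nisan}: $C(F)\le bs(F)^2$ for every $F$, and $C(F)=bs(F)$ if $F$ or its negation is monotone.

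\begin{theorem}[\cite{GSS,Tal}]\label{thm:bs}
For every $f$ we have $\lim_{k\to\infty}bs(f^{(k)})^{1/k}=\widehat{C^*}(f)=(C^*)^{\lim}(f)$.
\end{theorem}

The argument below is a rearrangement of known ones in terms of the cost map $\Phi$ of $f$ for $C^*$. The lifting of packings and the division into cases are as in \cite{GSS}, and the rounding is as in \cite{Tal}.

\begin{lemma}\label{lem:round}
For every $g$ we have $\vec{bs}(f\circ g)\ge\Phi(\vec{bs}(g))-2^n\one$.
\end{lemma}

\begin{proof}
Let $z=\vec{bs}(g)$, and let $x$ attain the maximum in $\Phi_b(z)$. The constraints $w(i)\le1$ do not affect the minimum in \eqref{eq:phi}. By linear programming duality, there are numbers $y_D\ge0$, one for each block $D$ of $f$ at $x$, with $\sum_Dy_D=\Phi_b(z)$ and $\sum_{D\ni i}y_D\le z_{x_i}$ for each $i$. List each $D$ exactly $\lfloor y_D\rfloor$ times. The list has length at least $\Phi_b(z)-2^n$.

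Choose $X_i\in g^{-1}(x_i)$ with $z_{x_i}$ disjoint blocks. For each entry $D$ of the list, flip a not yet used block of $X_i$ for every $i\in D$. The supply suffices because $i$ occurs in at most $z_{x_i}$ entries. By \eqref{eq:blocks}, this turns the list into a family of disjoint blocks of $f\circ g$ at the $b$-input $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bs}]
Let $\lambda=\widehat{C^*}(f)$, which equals $\lim_kC^*(f^{(k)})^{1/k}$ by Theorem \ref{thm:main}. If $\lambda\le1$, the claim follows from $1\le bs\le C^*$. If $f$ or its negation is monotone, the same is true of each $f^{(k)}$, so $bs(f^{(k)})=C^*(f^{(k)})$ and the claim follows again.

Assume that neither case occurs. Then some edge of the cube increases $f$ and some edge decreases it. So for all $b,c\in\{0,1\}$, some $x\in f^{-1}(b)$ has a sensitive index $i$ with $x_i=c$. Placing a hardest $c$-input of $f^{(k)}$ at position $i$, and taking the better value of $c$, we get
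\[
bs_b(f^{(k+1)})\ge bs(f^{(k)})\ge C^*(f^{(k)})^{1/2}\ge\lambda^{k/2}.
\]
The last step is Proposition \ref{prop:finite}. This holds also for $k=0$, with $f^{(0)}$ the identity on one bit. Write $u_k=\vec{bs}(f^{(k)})$, so that $u_0=\one$. By Lemma \ref{lem:round},
\[
\Phi(u_k)\le u_{k+1}+2^n\one\le(1+2^n\lambda^{-k/2})\,u_{k+1}.
\]
Induction now gives $\Phi^k(\one)\le Ku_k$, where $K=\prod_{j\ge0}(1+2^n\lambda^{-j/2})$ is finite because $\lambda>1$. Hence $bs(f^{(k)})\le C^*(f^{(k)})\le K\,bs(f^{(k)})$.
\end{proof}

\section{A quadratic separation}\label{sec:example}

The following separation is optimal, since $C\le bs^2$. As in \cite{GSS}, the example is an OR of indicator functions of a code. There the code is random. Here it is Gilbert's greedy code with one word deleted, and the word is found by the pigeonhole principle.

\begin{theorem}[\cite{GSS}]
For every $n\ge40$ there is a function $F$ on $n^2$ variables with $C(F)=\Omega(n^2)$ and $bs(F)\le C^*(F)=O(n)$.
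\end{theorem}

\begin{proof}
Let $t=\lfloor n/20\rfloor\ge2$. A Hamming ball of radius $t$ in $\{0,1\}^n$ has size $V\le(en/t)^t\le(20e)^{n/20}<2^{0.3n}$. Let $Q\subseteq\{0,1\}^n$ be a maximal set with pairwise distances greater than $t$. The balls of radius $t$ around its points cover the cube, so $|Q|>2^{0.7n}$. At most $2^tV<2^{0.35n}$ subcubes are obtained by fixing at most $t$ variables. So there is an $a\in Q$ such that none of these subcubes meets $Q$ in exactly $\{a\}$. Let $g$ be the indicator of $Q\setminus\{a\}$. Each of these subcubes that contains $a$ also contains a $1$-input of $g$, and therefore $C_0(g)>t$.

At a $0$-input of $g$, at most one block has size at most $t/2$, since two such blocks would give two points of $Q$ within distance $t$. Put weight $1$ on one index of that block, if it exists, and weight $2/t$ on all other indices. This is a fractional witness, so $C^*_0(g)\le1+2n/t=O(1)$. Trivially $C^*_1(g)\le n$.

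Let $F=\mathrm{OR}_n\circ g$. By Lemma \ref{lem:recurrence} and the example after Theorem \ref{thm:main},
\[
C(F)\ge nC_0(g)>nt\qquad\text{and}\qquad C^*(F)=\max\{nC^*_0(g),\,C^*_1(g)\}=O(n).\qedhere
\]
\end{proof}

\end{document}
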